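\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\title[Minimal polynomials of Hermitian matrices]{A local--global principle for minimal polynomials of Hermitian matrices over integer rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11C08, 15B36. Secondary 11C20, 11E12, 37A17}

\begin{document}

\begin{abstract}
A totally-real separable monic integer polynomial need not be the minimal polynomial of an integer symmetric matrix. We show that, in each fixed degree, the polynomials that do occur are characterised by a local--global principle, occur for matrices of bounded size, and can be recognised in polynomial time. The same holds for Hermitian matrices over any quadratic integer ring. Up to translation, only finitely many irreducible polynomials of degree at most $9$ fail to occur, and over $\Z$ we settle the corresponding finiteness question in every degree other than $10$, $15$, and $25$.
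\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

Write $\mathfrak T_n$ for the set of monic polynomials in $\Z[x]$ of degree $n$ having $n$ distinct real zeros. Throughout, $\OO$ is either $\Z$ or the ring of integers of a quadratic field. We call $f\in\mathfrak T_n$ \textbf{realisable} over $\OO$ if it is the minimal polynomial of a Hermitian $\OO$-matrix of any size, and \textbf{missing} otherwise. Our aim is to describe the realisable polynomials of each degree.

Estes and Guralnick \cite{EG} proved that for $n\leqslant4$ every $f\in\mathfrak T_n$ is realised over $\Z$ by a matrix of size $2n$, and they conjectured that no polynomial is missing. Dobrowolski \cite{Dob} refuted the conjecture. McKee \cite{McK} found missing sextics by classifying the integer symmetric matrices of small span, and Greaves \cite{Gre} showed that one of them stays missing over every quadratic integer ring. McKee and Yatsyna \cite{MY} gave irreducible polynomials missing over $\Z$ in every degree $n\geqslant6$.

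Recently Elgamal \cite{Elg} proved that in each degree, up to translation, only finitely many missing polynomials are irreducible and define a field having no proper subfield but $\Q$. This gives an algorithm for such polynomials, and for all polynomials of degree at most $5$, for a problem of Bukh \cite[Problem 7]{Buk}: decide whether some power of a given polynomial is the characteristic polynomial of an integer symmetric matrix. The case of fields with subfields is left open in \cite[Section 8]{Elg}, where an infinite missing family of degree $12$ is constructed.

We treat all polynomials, reducible or not. Call $Q\in\Z[x]$ \textbf{$B$-small} for $f\in\mathfrak T_n$ if $\deg Q<n$ and $|Q(\alpha)|\leqslant B$ at every zero $\alpha$ of $f$. A \textbf{local realisation of level $B$} of $f$ is a family of Hermitian matrices $X_p$ over $\OO\otimes\Z_p$, one for each prime $p$, such that
\begin{itemize}
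\item $f(X_p)=0$, and the $X_p$ have a common characteristic polynomial, which lies in $\Z[x]$ and is divisible by $f$;
\item for each $B$-small $Q$, the matrix $Q(X_p)$ has entries in $\OO$ and does not depend on $p$.
\end{itemize}
No bound is placed on the size of the $X_p$.

\begin{theorem}\label{thm:main}
For every $n$ and $\OO$ there exist $B$ and $N$ such that the following are equivalent for $f\in\mathfrak T_n$:
\begin{enumerate}
\item $f$ is realisable over $\OO$;
\item $f$ is the minimal polynomial of a Hermitian $\OO$-matrix of size at most $N$;
\item $f$ has a local realisation of level $B$.
\end{enumerate}
\end{theorem}

The missing polynomials of a given degree may form infinite families, but a finite table accounts for all of them.

\begin{theorem}\label{thm:table}
For every $n$ and $\OO$ there exist $B$ and $q$ such that the realisability of $f\in\mathfrak T_n$ over $\OO$ depends only on the list of its irreducible factors modulo $q$ and the set of its $B$-small polynomials modulo $q$. In particular, for fixed $n$, realisability can be decided in polynomial time.
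\end{theorem}

The proofs keep track of multiplicities, and so they answer Bukh's problem in every fixed degree.

\begin{theorem}\label{thm:char}
For every $n$ and $\OO$ there exists $N$ with the following property. If $g\in\Z[x]$ is monic of degree $n$ and some positive power of $g$ is the characteristic polynomial of a Hermitian $\OO$-matrix, then so is $g^N$. For fixed $n$, whether this happens can be decided in polynomial time.
\end{theorem}

Our last theorem concerns the number of missing polynomials. For prime $n$ and for $n=12$ it is due to Elgamal \cite{Elg}.

\begin{theorem}\label{thm:finite}
Up to integer translation, the number of irreducible polynomials in $\mathfrak T_n$ that are missing over $\Z$ is finite if $n\leqslant9$ or $n$ is prime. It is infinite for all other $n$, except possibly $n=10$, $15$, and $25$.
\end{theorem}

The constants and tables above come from a compactness argument, and we do not compute them. In particular, we do not decide whether there is a missing quintic.

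The use of unipotent flows to prove local--global principles goes back to Ellenberg and Venkatesh \cite{EV}, and Elgamal brought it to the present problem. It applies to matrices of one fixed size. Our main new step, in Section~\ref{sec:local}, is a $p$-adic perturbation lemma whose constants do not depend on the size. It lets us copy a single realisation, however large, to all the later terms of a suitable sequence of polynomials. Theorems~\ref{thm:main}--\ref{thm:char} are proved in Section~\ref{sec:global}. In Section~\ref{sec:missing} we prove Theorem~\ref{thm:finite} and exhibit a $2$-adic obstruction.

\subsection{Quaternionic interpretation}

It is convenient to replace $\OO$ by an order $\Lambda$ in a definite quaternion algebra $D$ over $\Q$. If $\OO$ is imaginary, take
\[
\Lambda=\left\{\begin{pmatrix}a&b\\-\overline b&\overline a\end{pmatrix}:a,b\in\OO\right\}.
\]
Otherwise take $\Lambda=\Z+\Z\mathbf i+\Z\mathbf j+\Z\mathbf k\subset M_4(\Z)$. Each of $\OO$ and $\Lambda$ embeds in a matrix ring over the other, with conjugation going to the conjugate transpose $X\mapsto X^*$. For real quadratic $\OO$ this uses the case $n=2$ of \cite{EG}. Applied entrywise, these embeddings send Hermitian matrices to Hermitian matrices and multiply sizes by constants. They raise a characteristic polynomial with rational coefficients to a power, where over $\Lambda$ we use the reduced characteristic polynomial. Hence it suffices to prove Theorems~\ref{thm:main}--\ref{thm:char} over $\Lambda$.

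Put $\Lambda_p=\Lambda\otimes\Z_p$ and $D_p=D\otimes\Q_p$. Write $\Herm_m$ for the Hermitian $m\times m$ matrices, and $U_m$ for the algebraic $\Q$-group $\{g\in M_m(D):g^*g=1\}$. Over a field that splits $D$, the involution $*$ becomes the adjoint of a symplectic form in dimension $2m$, and $U_m$ becomes $\mathrm{Sp}_{2m}$. Let $f_1,\dots,f_s$ be the irreducible factors of $f$. A matrix with minimal polynomial $f$ has \textbf{multiplicities} $(m_j)$ if its reduced characteristic polynomial is $\prod_jf_j^{2m_j}$.

A \textbf{representation} of a commutative ring is a unital homomorphism to a matrix ring whose image consists of Hermitian matrices. Its \textbf{trace} is its composite with the reduced trace. We extend representations $\Q$-linearly without comment.

\begin{lemma}\label{lem:conj}
Let $K=\prod_jK_j$ be a finite product of totally-real number fields, and let $k$ be $\Q$ or $\Q_p$. Two representations $K\to\Herm_m(D\otimes k)$ with the same trace are conjugate under $U_m(k)$. For any positive integers $m_j$, there is an injective representation of $K$ over $D$ with trace $2\sum_jm_j\Tr_{K_j/\Q}$.
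\end{lemma}

\begin{proof}
A representation makes $(D\otimes k)^m$ a module over $K\otimes D\otimes k$, and the trace determines this module. The standard form is $\Tr_{K/\Q}$ of a unique nondegenerate Hermitian form over that algebra, which is totally positive definite when $k=\Q$. Over a quaternion algebra over a $p$-adic field, a nondegenerate Hermitian form is determined by its underlying module. The same holds for totally positive forms over a totally definite quaternion algebra \cite[Chapter 10, \S1]{Sch}. This proves the first assertion. For the second, take the trace of the standard form on $\bigoplus_j(K_j\otimes D)^{m_j}$. It is a positive definite form over $D$, and so has an orthonormal basis.
\end{proof}

\subsection{Cores and convergent sequences}

From now on, apart from $\Lambda$, an \textbf{order} of rank $n$ is a unital subring of $\R^n$ that is a lattice. For $f\in\mathfrak T_n$, evaluation at the zeros makes $\Z[x]/(f)$ an order. Write $|y|$ for the maximum norm. If $y$ lies in an order then its coordinates are the zeros of a monic integer polynomial of degree $n$. So $|y|\geqslant1$ unless $y=0$, and all the orders of rank $n$ together contain only finitely many $y$ with $|y|\leqslant B$.

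Let $(R_i)$ be a sequence of orders of rank $n$. A \textbf{core} of $(R_i)$ is a ring $S$, embedded in every $R_i$, such that for each $B$ and all large $i$, every $y\in R_i$ with $|y|\leqslant B$ lies in $S$. Some subsequence always has a core. Indeed, by a diagonal argument we may assume that each set $R_i\cap[-B,B]^n$ is eventually constant. The vectors that lie in $R_i$ for all large $i$ then form a discrete ring. It is finitely generated, and so is a core once finitely many terms are discarded.

Now let $f_i\in\mathfrak T_n$, with irreducible factors $f_{i,1},\dots,f_{i,s}$, and put $R_i=\Z[x]/(f_i)=\Z[\theta_i]$. We call $(f_i)$ \textbf{convergent} if
\begin{itemize}
\item $s$ and $\deg f_{i,j}$ do not depend on $i$, and $(R_i)$ has a core $S$;
\item for every prime $p$, every $j$, and every $b\in S$, the sequences $(f_{i,j})_i$ and $(Q_{i,b})_i$ converge in $\Z_p[x]$, where $b=Q_{i,b}(\theta_i)$ and $\deg Q_{i,b}<n$.
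\end{itemize}
Since $\prod_p\Z_p$ is compact, every sequence in $\mathfrak T_n$ has a convergent subsequence.

\section{Hermitian matrices over $p$-adic rings}\label{sec:local}

In this section $p$ is a fixed prime. We give $M_m(D_p)$ the norm whose unit ball is $M_m(\Lambda_p)$. The first lemma is a Hermitian form of a theorem of Maranda \cite{Mar}.

\begin{lemma}\label{lem:rigid}
Let $S$ be an order. Two representations $\rho,\rho':S\to\Herm_m(\Lambda_p)$ that are congruent modulo $4p\disc S$ are conjugate by a unitary matrix in $M_m(\Lambda_p)$.
\end{lemma}

\begin{proof}
Let $(b_t)$ be a basis of $S$, and let $(b_t^\vee)$ be the dual basis for the trace form. Then $b_t^\vee\in(\disc S)^{-1}S$ and $\sum b_tb_t^\vee=1$, and $\sum bb_t\otimes b_t^\vee=\sum b_t\otimes b_t^\vee b$ for all $b\in S$. Hence $T=\sum\rho'(b_t)\rho(b_t^\vee)$ satisfies $T\equiv1\pmod{4p}$ and $\rho'(b)T=T\rho(b)$. Taking adjoints shows that $T^*T$ commutes with $\rho(S)$. The binomial series for $(T^*T)^{-1/2}$ converges in $M_m(\Lambda_p)$, and $T(T^*T)^{-1/2}$ is the required matrix.
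\end{proof}

The point of the next lemma is that $l_0$ does not depend on $m$.

\begin{lemma}\label{lem:perturb}
Let $(f_i)$ be convergent. There is a positive integer $r$ such that, for every $\eta>0$, there is an $l_0$ with the following property. Let $l\geqslant l_0$, let $m$ be arbitrary, and let $X\in\Herm_m(\Lambda_p)$ have minimal polynomial $f_l$ and multiplicities $(m_j)$. Then there are matrices $X^{(i)}\in\Herm_{rm}(D_p)$, converging to a limit $X^{(\infty)}$, such that
\begin{enumerate}
\item $X^{(i)}$ has minimal polynomial $f_i$ and multiplicities $(rm_j)$;
\item $\|X^{(\infty)}-X^{\oplus r}\|<\eta$;
\item the minimal polynomial of $X^{(\infty)}$ has degree $n$.
\end{enumerate}
The same is then true, by taking direct sums, for any positive multiple of $r$.
\end{lemma}

\begin{proof}
Since $\Q_p$ has finitely many extensions of each degree, some finite extension $E$ splits $D$ and every polynomial of degree $n$. Identify $D_p\otimes E$ with $M_2(E)$ so that $\Lambda_p\subset M_2(\OO_E)$. Number the zeros $\alpha_{i,1},\dots,\alpha_{i,n}\in\OO_E$ of $f_i$ so that $\alpha_{i,t}$ is a zero of $f_{i,j(t)}$, with $j(t)$ independent of $i$, and tends to a limit $\alpha_{\infty,t}$. Given $\varepsilon>0$, choose $l_0$ so that $|\alpha_{l,t}-\alpha_{\infty,t}|_p\leqslant\varepsilon$ for all $l\geqslant l_0$ and all $t$.

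We first perturb $X$ without regard to the involution. For $i\leqslant\infty$, let $\Delta_i$ be the block diagonal matrix whose $t$-th block is the scalar $\alpha_{i,t}$, of size $2m_{j(t)}$. The intersections of $\OO_E^{2m}$ with the sums of the first $t$ eigenspaces of $X$ form a flag of direct summands. Hence
\[
X=P(\Delta_l+T)P^{-1},
\]
where $P\in\mathrm{GL}_{2m}(\OO_E)$ and $T$ is strictly block upper triangular.

For \emph{every} strictly block upper triangular $T'$, the polynomial $\prod_t(x-\alpha_{i,t})$ annihilates $\Delta_i+T'$. The condition that the minimal polynomial of $\Delta_\infty+T'$ have degree $n$ is Zariski open in $T'$. It holds when $T'$ is supported on the first block superdiagonal and its $n-1$ blocks have nonzero product. So we can choose $T'$ satisfying it, with entries within $\varepsilon$ of those of $T$. Put $Y_i=P(\Delta_i+T')P^{-1}$. Then $Y_i\to Y_\infty$, and the entries of $Y_\infty-X$ have absolute value at most $\varepsilon$. For finite $i$ we have $f_i(Y_i)=0$, and the characteristic polynomial of $Y_i$ is $\prod_jf_{i,j}^{2m_j}$.

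We now restore the symmetry. Put $r=8[E:\Q_p]$. The form $\Tr_{E/\Q_p}(u\cdot v'+v\cdot u')$ on $E^4\oplus E^4$ is hyperbolic. So is the sum of $r$ squares, since the Witt group of a $p$-adic field is killed by $8$. The first form therefore has an orthonormal basis. Letting $(a,b)$ act by $(u,v)\mapsto(au,bv)$, we obtain an embedding
\[
\phi:E\times E\to M_r(\Q_p),\qquad \phi(a,b)^\top=\phi(b,a).
\]
Tensoring with $M_m(D_p)$ gives an embedding of $\Q_p$-algebras
\[
\Phi:M_{2m}(E)\times M_{2m}(E)\to M_{rm}(D_p).
\]
With $*$ extended $E$-linearly, we have $\Phi(Y,Z)^*=\Phi(Z^*,Y^*)$ and $\Phi(X,X)=X^{\oplus r}$. The reduced trace of $\Phi(Y,Z)$ is $4\Tr_{E/\Q_p}(\tr Y+\tr Z)$.

Put $X^{(i)}=\Phi(Y_i,Y_i^*)$ for $i\leqslant\infty$. These matrices are Hermitian. For finite $i$ we have $f_i(X^{(i)})=0$, and the $k$-th power of $X^{(i)}$ has reduced trace $r\tr Y_i^k$. This gives (1), and (3) holds because $\Phi$ is injective. Finally, $\Phi$ and $*$ act on the individual quaternion entries by fixed linear maps. So $\|X^{(\infty)}-X^{\oplus r}\|\leqslant C\varepsilon$, where $C$ does not depend on $m$, $l$, or $\varepsilon$. Take $\varepsilon<\eta/C$.
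\end{proof}

At all but finitely many primes no perturbation is needed.

\begin{lemma}\label{lem:good}
Let $f=f_1\cdots f_s\in\mathfrak T_n$, let $S$ be a subring of $R=\Z[x]/(f)$, and suppose that $p\nmid2\disc S\disc\Lambda$. Put $K_j=\Q[x]/(f_j)$ and $\tau=2\sum_jm_j\Tr_{K_j/\Q}$, where each $m_j\geqslant1$. Then any representation $\rho:S\to\Herm_m(\Lambda_p)$ with trace $\tau|_S$ extends to a representation $\rho'$ of $R$ with trace $\tau$ such that, for $y\in R\otimes\Q$,
\[
\rho'(y)\in M_m(\Lambda_p)\iff y\in R\otimes\Z_p.
\]
\end{lemma}

\begin{proof}
Here $\Lambda_p\cong M_2(\Z_p)$, so a representation is a self-adjoint action on a unimodular symplectic $\Z_p$-lattice of rank $2m$. Put
\[
L=\Z_p[x]/(f)\oplus\bigoplus_j\big(\Z_p[x]/(f_j)\big)^{m_j-1}.
\]
The action of $R$ on the symplectic lattice $L\oplus\operatorname{Hom}(L,\Z_p)$ has trace $\tau$ and the stated integrality property. It remains to see that its restriction to $S$ is isomorphic to $\rho$. The ring $S\otimes\Z_p$ is a product of unramified discrete valuation rings, and both symplectic forms are traces of unimodular alternating forms over it. Such forms are determined by their ranks over the factors, and these ranks are determined by $\tau|_S$.
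\end{proof}

\section{Infinite families of polynomials}\label{sec:global}

Let $\A$ be the ring of adeles of $\Q$. We use the following special case of a theorem of Gorodnik and Oh.

\begin{theorem}[{\cite[Theorem 1.7]{GO}}]\label{thm:GO}
Let $G$ be a simply connected semisimple $\Q$-group with $G(\R)$ compact, and let $W$ be a compact open subgroup of $G(\A)$. Let $H_i$ be simply connected semisimple $\Q$-subgroups of $G$, and suppose that there is a prime $\ell$ such that every $\Q_\ell$-simple factor of every $H_i$ is isotropic. Let $g_i\in G(\A)$. After passing to a subsequence, there are a connected $\Q$-subgroup $M$ of $G$ and elements $\gamma_i\in G(\Q)$ and $h_i\in H_i(\A)$ such that
\begin{enumerate}
\item $\gamma_iH_i\gamma_i^{-1}\subset M$, and $\gamma_ih_ig_i$ converges in $G(\A)$;
\item if $M=G$, then $H_i(\A)g_i$ meets $G(\Q)W$ for all large $i$.
\end{enumerate}
\end{theorem}

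In \cite{GO} the conclusion is stated for a weak limit of the invariant measures on the images of $H_i(\A)g_i$ in the compact space $G(\Q)\backslash G(\A)$. When $M=G$, this limit agrees with Haar measure on the indicator function of $G(\Q)W$, which gives (2).

\begin{proposition}\label{pro:extend}
Let $(R_i)$ be a sequence of orders of rank $n$ with core $S$, and put $K_i=R_i\otimes\Q$. Fix a representation $\rho:S\to\Herm_m(\Lambda)$ and a positive integer $c$. Suppose that for each $i$ there is an injective representation $\iota_i:K_i\to\Herm_m(D)$, and for each $i$ and $p$ there is a representation $\rho_{i,p}:R_i\to\Herm_m(\Lambda_p)$, such that
\begin{enumerate}
\item $\rho_{i,p}$ extends $\rho$ and has the same trace as $\iota_i$;
\item if $y\in K_i$ and $\rho_{i,p}(y)\in M_m(\Lambda_p)$, then $cy\in R_i\otimes\Z_p$.
\end{enumerate}
Then for all large $i$ there is a representation $R_i\to\Herm_m(\Lambda)$ conjugate to $\iota_i$.
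\end{proposition}

\begin{proof}
Suppose not, and pass to the subsequence on which the conclusion fails. Put $F=S\otimes\Q$. By Lemma~\ref{lem:conj} we may assume that $\iota_i$ extends $\rho$. Let $G$ and $H_i$ be the centralisers in $U_m$ of $\rho(F)$ and $\iota_i(K_i)$ respectively, so that $H_i\subset G$.

The symplectic space $\C^{2m}$ is the orthogonal sum of the $n$ nonzero eigenspaces $V_1,\dots,V_n$ of $\iota_i(K_i)$. Over $\C$ we have $H_i=\prod_t\mathrm{Sp}(V_t)$, and $G$ is the corresponding product for a coarser decomposition with $\dim F$ parts. These groups are semisimple and simply connected, and $G(\R)$ is compact. If $\ell$ is a prime at which $D$ splits, then over $\Q_\ell$ each $H_i$ is a product of restrictions of scalars of split symplectic groups. So Theorem~\ref{thm:GO} applies to them.

For fixed $i$ and almost all $p$, the order $R_i$ is maximal at $p$ and $\iota_i(R_i)\subset M_m(\Lambda_p)$. At these primes we may replace $\rho_{i,p}$ by $\iota_i$ without losing (1) or (2). Lemma~\ref{lem:conj} now gives $g_i\in U_m(\A)$ with $\rho_{i,p}=g_{i,p}^{-1}\iota_ig_{i,p}$ for every $p$. Since $\rho_{i,p}$ and $\iota_i$ both extend $\rho$, we have $g_i\in G(\A)$. Put
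\[
W=G(\R)\times\prod_p\big(G(\Q_p)\cap M_m(\Lambda_p)\big).
\]
Take $M$, $\gamma_i$, and $h_i$ from Theorem~\ref{thm:GO}, and let $g$ be the limit of $\gamma_ih_ig_i$.

We claim that $M=G$. As in \cite[Lemma 16]{Elg}, consider the decomposition
\[
\mathfrak{sp}_{2m}(\C)=\bigoplus_t\mathfrak{sp}(V_t)\oplus\bigoplus_{t<u}V_t\otimes V_u.
\]
The summands are irreducible and pairwise non-isomorphic $H_i$-modules, so the Lie algebra of $\gamma_i^{-1}M\gamma_i$ is a sum of some of them. For distinct $t,u,v$, the bracket of $V_t\otimes V_u$ and $V_u\otimes V_v$ is $V_t\otimes V_v$. Hence $\gamma_i^{-1}M\gamma_i$ is the product of the symplectic groups belonging to a partition of $\{1,\dots,n\}$.

Suppose that $M\neq G$. Then this partition has more than $\dim F$ parts, so some $Z\in M_m(D)$ outside $\rho(F)$ commutes with $M$. After multiplying $Z$ by a positive integer, we have $g_p^{-1}Zg_p\in M_m(\Lambda_p)$ for all $p$. The commutant of $H_i$ is $\iota_i(K_i)$, so $Z=\gamma_i\iota_i(y_i)\gamma_i^{-1}$ for some $y_i\in K_i$. For large $i$ we can write $\gamma_ih_ig_i=gw_i$ with $w_i\in W$, and then
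\[
\rho_{i,p}(y_i)=w_{i,p}^{-1}g_p^{-1}Zg_pw_{i,p}\in M_m(\Lambda_p)
\]
for all $p$. By (2) we have $cy_i\in R_i$. But $|y_i|$ is the spectral radius of $Z$, which does not depend on $i$. So $cy_i\in S$ for large $i$, and $Z=\gamma_i\rho(y_i)\gamma_i^{-1}=\rho(y_i)$. This contradiction proves the claim.

For large $i$ there are therefore $\gamma\in G(\Q)$ and $h\in H_i(\A)$ with $w=\gamma hg_i\in W$. Then $\gamma\iota_i\gamma^{-1}=w_p\rho_{i,p}w_p^{-1}$ for every $p$. Hence $\gamma\iota_i\gamma^{-1}$ maps $R_i$ into $\Herm_m(\Lambda)$, contrary to our supposition.
\end{proof}

We can now pass from one term of a convergent sequence to all the late terms.

\begin{proposition}\label{pro:transfer}
Let $(f_i)$ be convergent. There exist $B$, $r$, and $l_0$ with the following property. Suppose that for some $l\geqslant l_0$ the polynomial $f_l$ has a local realisation over $\Lambda$ of level $B$, with multiplicities $(m_j)$. Then, for all large $i$, some Hermitian $\Lambda$-matrix has minimal polynomial $f_i$ and multiplicities $(rm_j)$.
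\end{proposition}

\begin{proof}
Choose $B$ so that the core $S$ has a basis of elements of norm at most $B$. Let $\Sigma$ be the set of primes dividing $2\disc S\disc\Lambda$. Choose $r$ and $l_0$ so that Lemma~\ref{lem:perturb} holds at each $p\in\Sigma$ with $\eta=|4p\disc S|_p$. Enlarge $l_0$ so that $Q_{i,b}\equiv Q_{l,b}\pmod{4p\disc S}$ for all $i,l\geqslant l_0$, all $b\in S$, and all $p\in\Sigma$.

Let $(X_p)$ be the local realisation, and let $m$ be its size. By the choice of $B$, the formula $\rho(b)=Q_{l,b}(X_p)^{\oplus r}$ defines a representation $\rho:S\to\Herm_{rm}(\Lambda)$ that does not depend on $p$. By Lemma~\ref{lem:conj} there is a representation $\iota_i$ of $R_i\otimes\Q$ over $D$ in which $\theta_i$ has multiplicities $(rm_j)$. We check the hypotheses of Proposition~\ref{pro:extend} for large $i$.

Let $p\in\Sigma$, and apply Lemma~\ref{lem:perturb} to $X_p$. For large $i$ we have $X^{(i)}\equiv X_p^{\oplus r}\pmod{4p\disc S}$. So $\theta_i\mapsto X^{(i)}$ is a representation of $R_i$ over $\Lambda_p$ whose restriction to $S$ is congruent to $\rho$. By Lemma~\ref{lem:rigid}, an integral unitary conjugate $\rho_{i,p}$ of it extends $\rho$. This has the same trace as $\iota_i$. By Lemma~\ref{lem:perturb}(3) there is a $\kappa>0$ such that
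\[
\|Q(X^{(i)})\|\geqslant\kappa\|Q\|
\]
for all large $i$ and all $Q\in\Q_p[x]$ of degree less than $n$, where $\|Q\|$ is the largest absolute value of a coefficient. This gives hypothesis (2) at $p$, for a power $c_p$ of $p$ that does not depend on $i$.

Since $\Sigma$ is nonempty, we have shown in particular that $\rho$ and $\iota_i|_S$ have the same trace. For $p\notin\Sigma$, Lemma~\ref{lem:good} therefore supplies $\rho_{i,p}$. Now apply Proposition~\ref{pro:extend} with $c=\prod_{p\in\Sigma}c_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (2) implies (1), and (1) implies (3). Suppose that no $B$ and $N$ make (3) imply (2). Then for each $i$ there is an $f_i\in\mathfrak T_n$ that has a local realisation of level $i$ but is not realised in any size up to $i$. Pass to a convergent subsequence. By Proposition~\ref{pro:transfer}, all of its late terms are realised by matrices of a single size, a contradiction.
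\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
Let $q_i$ be a multiple of $i!$ greater than $2(1+i)^n$. If the first assertion is false, then for each $i$ there are a realisable $f_i$ and a missing $\tilde f_i$ that have the same data for $B=i$ and $q=q_i$. Number their factors compatibly, and pass to a subsequence on which both $(f_i)$ and $(\tilde f_i)$ are convergent, with cores $S$ and $\tilde S$. They have the same limit $f_\infty\in\widehat\Z[x]$. Taking limits of the $Q_{i,b}$ gives ring homomorphisms $e$ and $\tilde e$ from $S$ and $\tilde S$ to $\widehat\Z[x]/(f_\infty)$.

These maps are injective. For if $e(b)=0$ and $k$ is a positive integer, then $b\in kR_i$ for large $i$, so that $b=0$ or $|b|\geqslant k$.

They also have the same image. Let $b\in S$. For large $i$, there is a $\tilde b_i\in\Z[x]/(\tilde f_i)$ with $|\tilde b_i|\leqslant i$ whose coefficients agree with those of $Q_{i,b}$ modulo $q_i$. The characteristic polynomials of $b\in R_i$ and $\tilde b_i$ are congruent modulo $q_i$, and their coefficients are bounded by $(1+i)^n$. So they are equal, and $|\tilde b_i|=|b|$. Hence $\tilde b_i\in\tilde S$ for large $i$, and some value $\tilde b$ occurs infinitely often. Then $e(b)=\tilde e(\tilde b)$. The other inclusion follows by symmetry.

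Identify $S$ with $\tilde S$ by means of $\tilde e^{-1}e$. The sequence obtained by interleaving $(f_i)$ and $(\tilde f_i)$ is then convergent, and has infinitely many realisable terms. By Proposition~\ref{pro:transfer} all of its late terms are realisable, a contradiction.

For the algorithm, we factor $f$ and find a reduced basis of $\Z[x]/(f)$ for the positive definite integral form $\Tr(y^2)$. Both steps take polynomial time \cite{LLL}. In a reduced basis, the coordinates of any $y$ with $\Tr(y^2)\leqslant nB^2$ are bounded in terms of $n$ and $B$. We test each of these boundedly many $y$ for $|y|\leqslant B$ by Sturm's theorem, and then consult a finite table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
We may assume that $g$ is totally real. Write $g=\prod_jf_j^{a_j}$, with the $f_j$ distinct and irreducible. There are finitely many possible lists of pairs $(\deg f_j,a_j)$, so we fix one. By taking direct sums, we see that a power of $g$ is a characteristic polynomial precisely when $\prod_jf_j$ is realised with multiplicities proportional to $(a_j)$. Proposition~\ref{pro:transfer} preserves this proportionality. So the two preceding proofs apply unchanged to such realisations. The second gives the algorithm. The first bounds the least exponent by some $N_0$, and we take $N=N_0!$.
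\end{proof}

\section{Missing polynomials of a given degree}\label{sec:missing}

In this section $\OO=\Z$. Let $F$ be a totally-real field with inverse different $\cc$. A representation of $\OO_F$ by $a\times a$ integer symmetric matrices makes $\Z^a$ an $\OO_F$-module. The dot product is then $\Tr_{F/\Q}$ of a unique perfect $\OO_F$-bilinear form $\langle\ ,\ \rangle$ with values in $\cc$. We call the representation \textbf{full} if the values $\langle v,v\rangle$ span $\cc/2\cc$. The next lemma refines the use of lattices of rank at most $8$ in \cite{EG}.

\begin{lemma}\label{lem:full}
If $d=[F:\Q]\leqslant4$, then $\OO_F$ has a full representation.
\end{lemma}

\begin{proof}
For $F\subset F'$, the relative trace maps the inverse different of $F'$ onto $\cc$, because $\OO_F$ is a direct summand of $\OO_{F'}$. So full representations restrict to full representations, and we may assume that $d$ is $3$ or $4$.

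For $\nu\in\cc\otimes\Z_2$ of nonzero norm, let $\det\nu$ be the determinant of the form $\Tr(\nu xy)$ on $\OO_F\otimes\Z_2$. Call $\nu$ \emph{good} if this form is odd and the Hilbert symbol $(\det\nu,-1)_2$ equals $1$.

\emph{Step 1. Every good $\nu$ is congruent modulo $2\cc$ to a value $\langle v,v\rangle$ in some representation.} By weak approximation and Dirichlet's theorem for ray classes, we may replace $\nu$ by a $2$-adically close, totally positive element of $\cc$ such that the odd part of the ideal $\nu\cc^{-1}$ is a prime $\mathfrak q$. Then $\det\nu$ is $N\mathfrak q$ times a power of $2$, so $N\mathfrak q\equiv1\pmod4$.

Give $\OO_F^2$ the form $\nu(x_1y_1+x_2y_2)$. It is perfect as a $\cc$-valued form, except perhaps at $\mathfrak q$ and at the dyadic primes. At such a prime, with uniformiser $\varpi$, there is a $z$ with $z^2\equiv-1\pmod\varpi$. Dividing the basis locally by a power of $\varpi$, we may assume that the valuation of $\nu\cc^{-1}$ is $0$ or $1$. In the second case we adjoin $(1,z)/\varpi$. This produces a perfect overlattice. Its trace form is positive definite, unimodular, odd, and of rank $2d\leqslant8$. Hence it has an orthonormal basis \cite[106:13]{OM}.

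\emph{Step 2. The elements $\nu y^2$, with $\nu$ good and $y\in\OO_F$, span $\cc/2\cc$.} First suppose that some $z\in\OO_F$ has odd trace. Then $N(1+2z)\equiv3\pmod4$. So multiplying $\nu$ by $1+2z$ changes the Hilbert symbol but not the class of $\nu$ modulo $2\cc$. Hence every class of odd trace contains a good element, and these classes span $\cc/2\cc$.

Otherwise $d=4$ and every dyadic prime has even ramification index. Then $A=\OO_F/2\OO_F$ is isomorphic to $\mathbb F_2[t]/(g_0^2)$, where $g_0$ is $t^2$, $t^2+t$, or $t^2+t+1$. By Nakayama's lemma, $\OO_F\otimes\Z_2=\Z_2[t]/(g)$ with $g\equiv g_0^2\pmod2$. Write $\nu=u/g'(t)$. Then $\Tr(\nu y)$ is the coefficient of $t^3$ in $uy$, and $\det\nu=Nu$. The squares in $A$ form the span of $1$ and $t^2$, which is its own orthogonal complement under this pairing. So $\nu$ is good precisely when $u$ is not a square in $A$ and $\chi(u):=(Nu,-1)_2=1$; we then call $u$ good too. As all traces are even, the character $\chi$ on units factors through $A^\times$.

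Let $\pi$ be a uniformiser at every dyadic prime. Any unit, together with any unit multiple of $\pi$, generates $A$ as a module over its subring of squares. Exactly a quarter of the elements of the group $1+\pi A$ are squares in $A$, since the kernel $1+g_0A$ of squaring has order $4$. At least half of them lie in the kernel of $\chi$, so there is a good unit. If $\chi$ is nontrivial on units, then some unit multiple of $\pi$ is also good, and we are done. If $\chi$ is trivial on units, choose $u\in1+\pi A$ so that neither $u$ nor $u+\pi$ is a square. Both are good, and their span contains $u$ and $\pi$.

By Step 2, a direct sum of representations from Step 1 is full.
\end{proof}

\begin{proposition}\label{pro:smallcore}
Let $(R_i)$ be a sequence of orders in totally-real fields of degree $n$, each of them either maximal or of the form $\Z[\theta]$. Suppose that its core is $\OO_F$, where $[F:\Q]\leqslant4$. Then for all large $i$ the order $R_i$ has a representation by integer symmetric matrices.
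\end{proposition}

\begin{proof}
Let $L_0=\Z^a$ be a full representation of $\OO_F$, and let $\rho$ be the representation on $L_0^{32n}$. Fix $i$ and $p$, and put $K=R_i\otimes\Q$ and $R=R_i\otimes\Z_p$. The trace dual $R^\vee$ is free of rank one over $R$. For generators $\mu_1,\dots,\mu_4$ of $R^\vee$, give $L=R^4$ the form $\sum_t\Tr_{K/F}(\mu_tx_ty_t)$. This is a perfect form with values in $\cc\otimes\Z_p$.

When $p=2$, we can choose the $\mu_t$ so that the values $\langle v,v\rangle$ span $\cc/2\cc$. Indeed, a local ring is additively generated by its units. So $R^\vee$ is additively generated by the elements $\mu e=\mu e^2$, where $\mu$ is a generator and $e$ is an idempotent. Moreover, $\Tr_{K/F}$ maps $R^\vee$ onto $\cc\otimes\Z_2$, and $\cc/2\cc$ has dimension at most $4$.

At each prime of $F$ above $p$, the lattices $L^{8a}$ and $L_0^{32n}$ are modular of the same scale and rank. Both lie on hyperbolic spaces, since each is a sum of eight copies of one lattice. If $p=2$ they also have the same norm group. So they are isometric \cite[92:1 and 93:16]{OM}. Thus $\rho$ extends to a representation of $R_i$ by symmetric $\Z_p$-matrices whose underlying module is free of rank $32a$ over $R$. Regard these as Hermitian matrices over $\Lambda_p$, take $\iota_i$ from Lemma~\ref{lem:conj}, and apply Proposition~\ref{pro:extend} with $c=1$. Finally, use the embedding $\Lambda\subset M_4(\Z)$.
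\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $n$ be prime or at most $9$, so that every proper divisor of $n$ is at most $4$. By \cite{EG} we may assume that $n\geqslant5$. Suppose that $(f_i)$ is a sequence of irreducible missing polynomials, no two of them translates, and put $K_i=\Q(\theta_i)$. After passing to a subsequence we are in one of two cases.

\emph{Case 1. The $K_i$ are pairwise non-isomorphic.} We may assume that $(\OO_{K_i})$ has a core. It is the ring of integers of a field $F$ that embeds in every $K_i$, so $[F:\Q]$ is a proper divisor of $n$. By Proposition~\ref{pro:smallcore}, $f_i$ is realisable for large $i$, a contradiction.

\emph{Case 2. The $K_i$ all equal one field $K$.} We may assume that $(\Z[\theta_i])$ has a core. By Proposition~\ref{pro:smallcore} the core is not $\Z$. So we may assume that a fixed irrational $\beta\in K$ lies in every $\Z[\theta_i]$. We bound $\disc f_i$ by an argument that Gy\H{o}ry \cite{Gy2} used for resultant equations.

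Write $\theta=\theta_i$, and work in the normal closure of $K$. If $\sigma$ and $\lambda$ are embeddings of $K$ with $\beta^\sigma\neq\beta^\lambda$, then $\theta^\sigma-\theta^\lambda$ divides $\beta^\sigma-\beta^\lambda$. So it has bounded norm and lies in a fixed finitely generated multiplicative group. Now let $\sigma\neq\tau$ with $\beta^\sigma=\beta^\tau$. At least $n/2>2$ embeddings take other values on $\beta$. Among them we can choose $\lambda\neq\mu$ with $\theta^\lambda+\theta^\mu\neq\theta^\sigma+\theta^\tau$. Then no proper subsum of
\[
(\theta^\sigma-\theta^\lambda)+(\theta^\lambda-\theta^\tau)+(\theta^\tau-\theta^\mu)+(\theta^\mu-\theta^\sigma)=0
\]
vanishes. Up to scaling, a finitely generated group of algebraic numbers contains only finitely many such solutions \cite{Eve}. Hence $(\theta^\sigma-\theta^\tau)/(\theta^\sigma-\theta^\lambda)$ lies in a fixed finite set, and $\theta^\sigma-\theta^\tau$ also has bounded norm. Therefore $\disc f_i$ is bounded. But up to translation there are only finitely many monic integer polynomials of any given nonzero discriminant \cite{Gy1}. This is a contradiction.

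Every other $n$, apart from $10$, $15$, and $25$, can be written as $dk$ with $d\geqslant6$ and $k\geqslant2$. We extend the construction of \cite[Proposition 20]{Elg}. Let $f$ be an irreducible missing polynomial of degree $d$ \cite{MY}, with a zero $\beta$. Choose a prime $p$ and an integer $c$ such that $p$ divides $f(c)$ exactly once, and put
\[
Q_t(x)=c+(x-pt)(x-2pt)\cdots(x-kpt).
\]
Then $Q_t-\beta$ is an Eisenstein polynomial at a prime of $\Q(\beta)$ above $p$, so $f(Q_t(x))$ is irreducible. It is totally real for large $t$, and its span tends to infinity with $t$. If it were the minimal polynomial of an integer symmetric matrix $X$, then $Q_t(X)$ would realise $f$.
\end{proof}

The polynomials just constructed are missing because their orders contain a fixed subring that has no representation. One might hope that, in each degree, a finite list of such forbidden subrings explains every missing polynomial. We finish by showing that this is not so. Let
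\[
\Psi(x)=x^8-7x^6+14x^4-8x^2+1.
\]
This is the minimal polynomial of $2\cos(\pi/30)$, and it is realised by the adjacency matrix of the Dynkin diagram $E_8$.

\begin{proposition}\label{pro:parity}
For every integer $c\geqslant2$, the polynomial $\Psi(x^2-c)\in\mathfrak T_{16}$ is missing over $\Z$.
\end{proposition}

\begin{proof}
We first show that an integer symmetric matrix $Y$ with $\Psi(Y)=0$ has zero diagonal. The form with Gram matrix $\left(\begin{smallmatrix}2I&Y\\Y&2I\end{smallmatrix}\right)$ is positive definite. It is preserved by $T=\left(\begin{smallmatrix}0&-I\\I&Y\end{smallmatrix}\right)$, whose minimal polynomial is the cyclotomic polynomial $\Phi_{60}$. The vector $v=(e_t,0)$ has norm $2$, and its inner product with $Tv$ is $Y_{tt}$. If $Y_{tt}\neq0$, then the vectors $T^kv$ span an irreducible root lattice of rank $16$, which must be $A_{16}$ or $D_{16}$. But the only irreducible characteristic polynomials of automorphisms of these lattices are $\Phi_{17}$, $\Phi_{34}$, and $\Phi_{32}$. So $Y_{tt}=0$.

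Now suppose that $X$ realises $\Psi(x^2-c)$, and put $Y=X^2-cI$. Then $Y\equiv(X+cI)^2\pmod2$. Since $Y$ has zero diagonal, every row of $X+cI$ has even sum, and so $X+cI$ is singular modulo $2$. This is impossible, because $\det Y=\pm1$.
\end{proof}

If $c>B^2+2$, then every $B$-small polynomial for $\Psi(x^2-c)$ is a polynomial in $x^2-c$. So any given order embeds in $\Z[x]/(\Psi(x^2-c))$, for large $c$, only inside a copy of $\Z[x]/(\Psi)$, which has a representation. Hence it is not enough that the small values have a representation by integer symmetric matrices: the $p$-adic condition in Theorem~\ref{thm:main} cannot be dropped.

\begin{thebibliography}{99}

\bibitem{Buk} B. Bukh, \emph{Interesting problems that I cannot solve}, \texttt{www.borisbukh.org/problems.html}.

\bibitem{Dob} E. Dobrowolski, \emph{A note on integer symmetric matrices and Mahler's measure}, Canad. Math. Bull. \textbf{51} (2008), 57--59.

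\bibitem{Elg} M. Elgamal, \emph{Symmetric integer matrices, semisimple adelic periods, and decidability in degree five}, arXiv:2612.22046.

\bibitem{EV} J. S. Ellenberg and A. Venkatesh, \emph{Local-global principles for representations of quadratic forms}, Invent. Math. \textbf{171} (2008), 257--279.

\bibitem{EG} D. R. Estes and R. M. Guralnick, \emph{Minimal polynomials of integral symmetric matrices}, Linear Algebra Appl. \textbf{192} (1993), 83--99.

\bibitem{Eve} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

\bibitem{GO} A. Gorodnik and H. Oh, \emph{Rational points on homogeneous varieties and equidistribution of adelic periods}, with an appendix by M. Borovoi, Geom. Funct. Anal. \textbf{21} (2011), 319--392.

\bibitem{Gre} G. Greaves, \emph{Small-span Hermitian matrices over quadratic integer rings}, Math. Comp. \textbf{84} (2015), 409--424; arXiv:1202.1756.

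\bibitem{Gy1} K. Gy\H{o}ry, \emph{Sur les polyn\^omes \`a coefficients entiers et de discriminant donn\'e}, Acta Arith. \textbf{23} (1973), 419--426.

\bibitem{Gy2} K. Gy\H{o}ry, \emph{On the number of pairs of polynomials with given resultant or given semi-resultant}, Acta Sci. Math. (Szeged) \textbf{57} (1993), 515--529.

\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, Jr., and L. Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982), 515--534.

\bibitem{Mar} J.-M. Maranda, \emph{On $\mathfrak P$-adic integral representations of finite groups}, Canad. J. Math. \textbf{5} (1953), 344--355.

\bibitem{McK} J. McKee, \emph{Small-span characteristic polynomials of integer symmetric matrices}, Algorithmic Number Theory (ANTS IX), Lecture Notes in Comput. Sci. 6197, Springer, 2010, 270--284.

\bibitem{MY} J. McKee and P. Yatsyna, \emph{Salem numbers of trace $-2$, and a conjecture of Estes and Guralnick}, J. Number Theory \textbf{160} (2016), 409--417.

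\bibitem{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{Sch} W. Scharlau, \emph{Quadratic and Hermitian Forms}, Springer, 1985.

\end{thebibliography}
\end{document}
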